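\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
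\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Inclusion modulo the nonstationary ideal]{Inclusion modulo the nonstationary ideal \\ need not be complete \\ at a weakly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is consistent, relative to a weakly compact cardinal, that $\kappa$ is weakly compact and inclusion modulo the nonstationary ideal on $\kappa$ is not complete for analytic quasi-orders. By a theorem of Hyttinen, Kulikov and Moreno the opposite holds in $L$, so a question of Motto Ros is independent of $\ZFC$. In our model even domination modulo the nonstationary ideal on $\pre{\kappa}{\kappa}$ is incomplete, although the equivalence relation it induces is complete at every weakly compact cardinal. The conclusion is also compatible with $\kappa$ being strongly unfoldable, and hence totally indescribable. The proof starts from a characterization of Jensen's diamond: if $\kappa^{<\kappa}=\kappa$, then $\diamondsuit_S$ holds exactly when inclusion modulo bounded sets reduces to inclusion modulo the nonstationary subsets of $S$.
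\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the complexity of uncountable structures can be expressed by stationary sets. Fix an uncountable cardinal $\kappa$ with $\kappa^{<\kappa}=\kappa$. For $S\subseteq\kappa$ and $f,f'\in\pre{\kappa}{\kappa}$ let
\[
f\leq^S f' \iff \set{\alpha\in S}{f(\alpha)>f'(\alpha)}\text{ is nonstationary}.
\]
The restriction of $\leq^S$ to $\pre{\kappa}{2}$ is denoted by $\subseteq^S$. For $S=\kappa$ we write $\leq^{\NS}$ and $\subseteq^{\NS}$, so $\subseteq^{\NS}$ is inclusion modulo the nonstationary ideal. These are analytic quasi-orders. Coding them, or the associated equivalence relations, into a class of structures is a standard way of showing that the class is complicated. Baumgartner~\cite{bau} did this for linear orders, and the method is central to the comparison of classification theory with Borel reducibility in~\cite{fhk}.

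Motto Ros~\cite{mr} proved that if $\kappa$ is weakly compact then embeddability on trees of size $\kappa$ is \emph{complete}, that is, every analytic quasi-order is Borel reducible to it. The large cardinal assumption was later removed in~\cite{cmm}. With Baumgartner's construction in mind, Motto Ros asked whether $\subseteq^{\NS}$ is itself complete when $\kappa$ is weakly compact~\cite[Question 11.4]{mr}. The problem is repeated in~\cite[Question 3.50]{klls}. A positive answer would mean that, at such cardinals, coding stationary sets is always enough to prove completeness.

The known partial answers are positive. Hyttinen, Kulikov and Moreno~\cite{hkm} showed that $\subseteq^{\NS}$ is complete if $V=L$, and also if $\kappa$ is weakly ineffable. Fernandes, Moreno and Rinot~\cite{fmr} showed that, assuming $\GCH$, one can force $\leq^S$ to be complete for all stationary $S$. The question was left open in~\cite{hkm} for weakly compact cardinals which are not weakly ineffable. The obvious ways of refuting completeness are unavailable there. Indeed, at a weakly compact cardinal the nonstationary ideal is a complete analytic \emph{set}, and the equivalence relation induced by $\leq^{\NS}$ is a complete analytic \emph{equivalence relation} (see Remark~\ref{rem:complete}). We show that the quasi-orders can nevertheless be incomplete.

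\begin{theorem}\label{thm:main}
Assume $\GCH$ and let $\kappa$ be weakly compact. There is a generic extension in which $\kappa$ is weakly compact and some analytic partial order, with no chain of more than three elements, is not Borel reducible to $\leq^{\NS}$. In this extension none of the quasi-orders $\leq^S$ and $\subseteq^S$, for $S\subseteq\kappa$, is complete.

If in addition $\kappa$ is strongly unfoldable\footnote{See Definition~\ref{def:unfold}.} and there is no inaccessible cardinal above it, then $\kappa$ remains strongly unfoldable.
\end{theorem}

\begin{corollary}\label{cor:main}
If $\ZFC$ is consistent with a weakly compact cardinal, then it neither proves nor refutes that $\subseteq^{\NS}$ is complete at every weakly compact cardinal.
\end{corollary}

Thus it is consistent that $\subseteq^{\NS}$ lies strictly below embeddability on trees of weakly compact size. Strongly unfoldable cardinals are totally indescribable, so the weak ineffability assumed in~\cite{hkm} cannot be replaced by any degree of indescribability.

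The positive results quoted above all use some form of diamond. Our second theorem shows that this cannot be avoided. Write $y\subseteq^* y'$ if $|y\setminus y'|<\kappa$; this is a Borel quasi-order on $\pre{\kappa}{2}$.

\begin{theorem}\label{thm:diamond}
Let $\kappa=\kappa^{<\kappa}$ be uncountable and $S\subseteq\kappa$. The following are equivalent:
\begin{enumerate}[(1)]
\item $\diamondsuit_S$ holds;
\item there is a continuous reduction of $\subseteq^*$ to $\subseteq^S$;
\item there is a reduction of $\subseteq^*$ to $\leq^S$, not necessarily definable.
\end{enumerate}
In particular, if $\leq^S$ or $\subseteq^S$ is complete then $\diamondsuit_S$ holds.
\end{theorem}

Theorem~\ref{thm:main} does not follow from this, because it is a long-standing problem whether $\diamondsuit_\kappa$ can fail at a weakly compact cardinal (see~\cite{bz}). We do not solve that problem. Instead we treat regular and singular ordinals by different arguments. A refinement of Theorem~\ref{thm:diamond} gives a dichotomy: if $\leq^{\NS}$ is complete, then either diamond holds on the regular cardinals below $\kappa$, or every analytic set reduces to the nonstationary ideal restricted to the singular ordinals. We then build a model in which both alternatives fail.

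That diamond on the regular cardinals can fail at a weakly compact cardinal is due to Woodin. Hauser~\cite{hau} extended this to indescribable cardinals, and D\v{z}amonja and Hamkins~\cite{dh} to strongly unfoldable ones. The statements of these theorems give no information about singular ordinals, so we work with a symmetric variant of their forcing and give full proofs. The idea of rearranging the generic filter at stage $\kappa$ in order to obtain a master condition comes from their work. The use of Cohen generics against Borel reductions between nonstationary ideals goes back to~\cite{fhk}; see also~\cite{fake}.

Sections~\ref{sec:basic} and~\ref{sec:large} fix the notation and collect some facts about forcing and large cardinals. In Section~\ref{sec:diamond} we prove Theorem~\ref{thm:diamond} and the dichotomy. Section~\ref{sec:forcing} introduces the forcing and shows that it refutes the first alternative, and Section~\ref{sec:singular} shows that it refutes the second. Preservation of the large cardinal is proved in Section~\ref{sec:preservation}. We put these results together in Section~\ref{sec:main} and list some problems in Section~\ref{sec:questions}.

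\section{Notation and basic definitions}\label{sec:basic}

We work in $\ZFC$, and $\kappa$ is always uncountable with $\kappa^{<\kappa}=\kappa$. Subsets of $\kappa$ are identified with their characteristic functions. We denote by $\Reg$ the set of infinite regular cardinals below $\kappa$, and by $\Sing$ the set of limit ordinals $\delta<\kappa$ with $\cof(\delta)<\delta$. The union of these two sets is a club. For $S\subseteq\kappa$, let $\NS_S$ be the set of all $z\subseteq\kappa$ such that $z\cap S$ is nonstationary. The principle $\diamondsuit_S$ says that there are $u_\alpha\in\pre{\alpha}{2}$, for $\alpha\in S$, such that $\set{\alpha\in S}{u_\alpha=x\rest\alpha}$ is stationary for every $x\in\pre{\kappa}{2}$.

Our descriptive set-theoretic terminology follows~\cite{mr}. The spaces $\pre{\kappa}{2}$ and $\pre{\kappa}{\kappa}$ carry the bounded topology. The \emph{Borel} sets are generated from the open sets by complements and unions of size $\kappa$, and the \emph{analytic} sets are the projections of closed sets. Each $\NS_S$ is analytic. A \emph{reduction} of a quasi-order $R$ to a quasi-order $R'$ is a map $F$ such that $a\mathrel{R}b\iff F(a)\mathrel{R'}F(b)$, and $R\leq_B R'$ means that there is a Borel one. A set $A$ \emph{Borel reduces} to a set $B$ if $A=\Phi^{-1}(B)$ for some Borel map $\Phi$.

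Every Borel subset of $\pre{\kappa}{2}$ has a \emph{code}, namely a well-founded subtree of $\pre{<\omega}{\kappa}$ with leaves labelled by elements of $\pre{<\kappa}{2}$. Whether a point belongs to the coded set is absolute between transitive models containing the point and the code.

For iterated forcing and lifting of embeddings we refer to~\cite{cum}. Stronger conditions are smaller. For an infinite cardinal $\mu$, a forcing is \emph{${\leq}\mu$-closed} if every descending sequence of length less than $\mu^+$ has a lower bound.

\begin{definition}
Let $\lambda$ be inaccessible. A forcing is \emph{almost $\lambda$-closed} if for every infinite cardinal $\mu<\lambda$ it has a dense ${\leq}\mu$-closed subset.
\end{definition}

In such a forcing the intersection of fewer than $\lambda$ dense open sets is dense. Hence it adds no sequence of length ${<}\lambda$ of ground model objects. It also follows that fewer than $\lambda$ conditions from a generic filter have a lower bound in the filter, since the conditions which extend or are incompatible with each of them form a dense set. The next lemma is standard.

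\begin{lemma}\label{lem:stationary}
If $\kappa$ is inaccessible, then every almost $\kappa$-closed forcing preserves stationary subsets of $\Sing$.
\end{lemma}

\begin{proof}
Let $S\subseteq\Sing$ be stationary. By Fodor's lemma we may assume that all elements of $S$ have the same cofinality $\mu$. Passing to a dense subset, we may assume that the forcing $\TT$ is ${\leq}\mu$-closed. Suppose that $t$ forces $\dot C$ to be a club. Take a continuous increasing chain $\seq{Q_\alpha}{\alpha<\kappa}$ of elementary submodels of a large $H_\chi$, each of size ${<}\kappa$ and containing $\TT$, $t$ and $\dot C$, such that $\alpha\subseteq Q_\alpha$ and $\pre{<\mu}{Q_\alpha}\subseteq Q_{\alpha+1}$. Choose $\delta\in S$ with $Q_\delta\cap\kappa=\delta$, and a sequence $\seq{\delta_\xi}{\xi<\mu}$ cofinal in $\delta$. The model $Q_\delta$ is closed under sequences of length ${<}\mu$. So we can construct a descending sequence $\seq{t_\xi}{\xi<\mu}$ below $t$, with all terms in $Q_\delta$, such that $t_{\xi+1}$ forces some ordinal in $(\delta_\xi,\delta)$ into $\dot C$. Any lower bound forces $\delta\in\dot C$.
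\end{proof}

\section{Weakly compact and strongly unfoldable cardinals}\label{sec:large}

Let $\kappa$ be inaccessible. A \emph{$\kappa$-model} is a transitive model $M$ of $\ZFC^-$ (with collection and the well-ordering principle) such that $|M|=\kappa$, $\kappa\in M$ and $\pre{<\kappa}{M}\subseteq M$.

\begin{definition}\label{def:unfold}
Let $\theta\geq\kappa$. A set $A\subseteq\kappa$ is \emph{$\theta$-unfolded} if there are a $\kappa$-model $M$ containing $A$ and an elementary embedding $j\colon M\to N$, with $N$ transitive, such that $j$ has critical point $\kappa$, $j(\kappa)>\theta$ and $V_\theta\subseteq N$. The cardinal $\kappa$ is \emph{strongly unfoldable} if every subset of $\kappa$ is $\theta$-unfolded for every $\theta\geq\kappa$.
\end{definition}

An inaccessible $\kappa$ is weakly compact if and only if all its subsets are $\kappa$-unfolded. Strongly unfoldable cardinals were introduced in~\cite{vil}. They are totally indescribable and remain strongly unfoldable in $L$. See~\cite{dh} for these facts and for the above form of the definition. If all subsets of $\kappa$ are $\theta$-unfolded, then \emph{every} $\kappa$-model $M$ has an embedding as in Definition~\ref{def:unfold}: take an embedding $j$ of a $\kappa$-model containing a code for $M$, and restrict it to $j\rest M\colon M\to j(M)$.

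To treat both notions at once, call $\theta$ \emph{suitable} in either of the following cases:
\begin{enumerate}[(a)]
\item $\kappa$ is weakly compact and $\theta=\kappa$;
\item $\kappa$ is strongly unfoldable, there is no inaccessible cardinal above $\kappa$, and $\theta$ is the supremum of the first $\kappa$ fixed points of $\beth$ above some ordinal greater than $\kappa$.
\end{enumerate}

\begin{lemma}\label{lem:embedding}
Let $\theta$ be suitable and let $M$ be a $\kappa$-model with $V_\kappa\in M$. There is an elementary embedding $j\colon M\to N$ with critical point $\kappa$ such that:
\begin{enumerate}[i)]
\item $N$ is transitive, $\pre{<\kappa}{N}\subseteq N$ and $V_\theta\subseteq N$;
\item $N=\bigcup_{\xi<\kappa}N_\xi$, where each $N_\xi$ belongs to $N$ and has size at most $\theta$ there;
\item no ordinal in $(\kappa,\theta]$ is inaccessible in $N$, and $j(\kappa)>\theta$.
\end{enumerate}
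\end{lemma}

\begin{proof}
Start with $j_0\colon M\to N_0$ as in Definition~\ref{def:unfold}. Let $\Xi=\{\kappa\}$ in case (a) and $\Xi=V_\theta$ in case (b). The set of all $j_0(f)(a)$, where $a\in\Xi$ and $f\in M$ is a function on $V_\kappa$, is an elementary submodel of $N_0$. It includes $V_\theta$, $\kappa+1$ and the range of $j_0$. Let $N$ be its transitive collapse and $j$ the induced embedding. Then $j$ has critical point $\kappa$, $j(\kappa)\geq\theta$, $V_\theta\subseteq N$, and every element of $N$ has the form $j(f)(a)$ with $f$ and $a$ as before. The model $N$ is closed under sequences of length ${<}\kappa$, because this is true of $M$ and, in case (b), of $V_\theta$.

In case (b), $V_\theta\in N$. Hence $N$ correctly computes the inaccessible cardinals and the fixed points of $\beth$ below $\theta$, and it sees that $|V_\theta|=\theta$ and $\cof(\theta)=\kappa$. This gives iii), as $j(\kappa)$ is inaccessible in $N$. In case (a), iii) is trivial. For ii), list the relevant functions as $\seq{f_\xi}{\xi<\kappa}$ and let $N_\xi$ be the image of $\Xi$ under $j(f_\xi)$.
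\end{proof}

\begin{remark}\label{rem:complete}We recall the two completeness facts mentioned in the introduction; they are not used in the proofs. Let $\kappa$ be weakly compact, hence $\Pi^1_1$-indescribable. A set $A$ defined by a $\Sigma^1_1$ formula over $V_\kappa$ reduces to the nonstationary ideal: send $x$ to the set of inaccessible $\alpha$ such that the formula fails of $x\rest\alpha$ in $V_\alpha$.

Now let $E$ be an analytic equivalence relation on $\pre{\kappa}{2}$. For inaccessible $\alpha<\kappa$, let $E_\alpha$ be the equivalence relation on $\pre{\alpha}{2}$ generated by the relation which the definition of $E$ gives in $V_\alpha$. If $x\mathrel{E}y$, then $x\rest\alpha\mathrel{E_\alpha}y\rest\alpha$ for all inaccessible $\alpha$ in a club. Otherwise the $\Pi^1_1$ statement that no finite $E$-chain joins $x$ to $y$ reflects to stationarily many inaccessibles. Numbering the classes of each $E_\alpha$, we obtain a continuous reduction of $E$ to equality modulo the nonstationary ideal on $\pre{\kappa}{\kappa}$ (cf.~\cite{ahkm,hkm}).
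\end{remark}

\section{Reductions and diamond}\label{sec:diamond}

The following lemma extracts a guessing sequence from $\kappa$ many values of a reduction.

\begin{lemma}\label{lem:guess}
Let $f_{\xi,\eps}\in\pre{\kappa}{\kappa}$ for $\xi<\kappa$ and $\eps<2$. For $\alpha<\kappa$ define $u_\alpha\in\pre{\alpha}{2}$ by
\[
u_\alpha(\xi)=1\iff f_{\xi,1}(\alpha)>f_{\xi,0}(\alpha).
\]
Suppose that $S\subseteq\kappa$, $x\in\pre{\kappa}{2}$ and $f,f'\in\pre{\kappa}{\kappa}$ satisfy
\[
f\leq^S f_{\xi,x(\xi)}\quad\text{and}\quad f_{\xi,1-x(\xi)}\leq^S f'\qquad\text{for all }\xi<\kappa.
\]
Then there is a club $C$ such that $u_\alpha=x\rest\alpha$ whenever $\alpha\in C\cap S$ and $f(\alpha)>f'(\alpha)$.
\end{lemma}

\begin{proof}
For each $\xi$ choose a club witnessing both inequalities, and let $C$ be the diagonal intersection of these clubs. If $\alpha\in C\cap S$ and $f(\alpha)>f'(\alpha)$, then for every $\xi<\alpha$
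\[
f_{\xi,x(\xi)}(\alpha)\geq f(\alpha)>f'(\alpha)\geq f_{\xi,1-x(\xi)}(\alpha).
\]
Hence $u_\alpha(\xi)=x(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
The implication (1)$\Rightarrow$(2) is a routine use of diamond. Let $\seq{u_\alpha}{\alpha\in S}$ witness $\diamondsuit_S$, and let $F(y)$ be the set of limit ordinals $\alpha\in S$ such that $u_\alpha\cap y$ is unbounded in $\alpha$. The map $F$ is continuous. If $y\subseteq^* y'$ then $F(y)\setminus F(y')$ is bounded. Otherwise $w=y\setminus y'$ is unbounded, so there are stationarily many limit $\alpha\in S$ such that $u_\alpha=w\cap\alpha$ and this set is unbounded in $\alpha$. All of them belong to $F(y)\setminus F(y')$.

Clearly (2)$\Rightarrow$(3). For (3)$\Rightarrow$(1), use $\kappa^{<\kappa}=\kappa$ to view $\subseteq^*$ as a relation between subsets of $\pre{<\kappa}{2}$, and let $F$ be a reduction. Put
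\[
d_{\xi,\eps}=\set{s\in\pre{<\kappa}{2}}{\xi\in\dom s\wedge s(\xi)=\eps},\quad
a_x=\set{x\rest\alpha}{\alpha<\kappa},\quad
b_x=\pre{<\kappa}{2}\setminus a_x.
\]
Then $a_x\subseteq^* d_{\xi,x(\xi)}$ and $d_{\xi,1-x(\xi)}\subseteq b_x$ for all $\xi$, while $a_x\not\subseteq^* b_x$. Apply Lemma~\ref{lem:guess} with $f_{\xi,\eps}=F(d_{\xi,\eps})$, $f=F(a_x)$ and $f'=F(b_x)$. The sequence of the $u_\alpha$ does not depend on $x$, and $f(\alpha)>f'(\alpha)$ for stationarily many $\alpha\in S$. So this sequence witnesses $\diamondsuit_S$.
\end{proof}

We now add to this configuration a parameter ranging over an analytic set.

\begin{definition}\label{def:RA}
Let $A\subseteq\pre{\kappa}{2}$. The partial order $R_A$ has distinct elements $a_{x,z}$, $d_{\xi,\eps}$ and $b_y$, where $x,y,z\in\pre{\kappa}{2}$, $\xi<\kappa$ and $\eps<2$. Its only strict relations are the following:
\begin{itemize}
\item $a_{x,z}<d_{\xi,\eps}$ if $x(\xi)=\eps$;
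\item $d_{\xi,\eps}<b_y$ if $y(\xi)\neq\eps$;
\item $a_{x,z}<b_y$ if $x\neq y$ or $z\in A$.
\end{itemize}
\end{definition}

This relation is transitive, since $a_{x,z}<d_{\xi,\eps}<b_y$ implies $x\neq y$. Its chains have at most three elements. Its domain is the sum of $\pre{\kappa}{2}\times\pre{\kappa}{2}$, $\kappa\times2$ and $\pre{\kappa}{2}$, which is homeomorphic to a closed subset of $\pre{\kappa}{\kappa}$. If $A$ is analytic then so is $R_A$.

\begin{proposition}\label{prop:dichotomy}
Suppose that $R_A\leq_B{\leq^{\NS}}$. Then for every $S\subseteq\kappa$, either $\diamondsuit_S$ holds or $A$ Borel reduces to $\NS_{\kappa\setminus S}$.
\end{proposition}

\begin{proof}
Let $F$ be a Borel reduction, and let $\seq{u_\alpha}{\alpha<\kappa}$ be obtained as in Lemma~\ref{lem:guess} from the functions $f_{\xi,\eps}=F(d_{\xi,\eps})$. If $\diamondsuit_S$ fails, there is $x$ such that $\set{\alpha\in S}{u_\alpha=x\rest\alpha}$ is nonstationary. Fix such an $x$ and put
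\[
\Phi(z)=\set{\alpha<\kappa}{F(a_{x,z})(\alpha)>F(b_x)(\alpha)}.
\]
The map $\Phi$ is Borel. By Lemma~\ref{lem:guess} and the choice of $x$, the set $\Phi(z)\cap S$ is nonstationary for every $z$. Therefore
\[
z\in A\iff a_{x,z}\mathrel{R_A}b_x\iff\Phi(z)\text{ is nonstationary}\iff\Phi(z)\in\NS_{\kappa\setminus S}.\qedhere
\]
\end{proof}

\section{The forcing $\bS_\kappa$}\label{sec:forcing}

\emph{In this section and the next, $\kappa$ is inaccessible and $2^\kappa=\kappa^+$.} Each coordinate of our forcing adds some $X\in\pre{\kappa}{2}$, together with a club at whose regular points a given sequence fails to guess $X$. That sequence may depend on $\kappa$ many other coordinates. We take $\kappa^+$ copies of every possible coordinate, which makes the forcing highly symmetric.

A \emph{stem} is a pair $(x,c)$ where $c$ is a nonempty closed bounded subset of $\kappa$ and $x\in\pre{\max c}{2}$. Its \emph{height} is $\max c$. A stem $(x',c')$ \emph{extends} $(x,c)$ if $x\subseteq x'$ and $c'\cap(\max c+1)=c$. A \emph{precondition} is a function $p$ with $|\dom p|<\kappa$ whose values are stems, and we write $p(i)=(x^p_i,c^p_i)$. We let $q\leq p$ if $\dom p\subseteq\dom q$ and $q(i)$ extends $p(i)$ for all $i\in\dom p$.

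\begin{definition}\label{def:forcing}
The following notions are defined simultaneously by recursion on rank.
\begin{enumerate}[(1)]
\item An \emph{index} is a triple $i=(D_i,\Gamma_i,\nu_i)$, where $D_i$ is a hereditary set of at most $\kappa$ indices, $\Gamma_i$ is a guess over $D_i$, and $\nu_i<\kappa^+$.
\item A set $J$ of indices is \emph{hereditary} if $D_i\subseteq J$ for all $i\in J$.
\item If $J$ is hereditary, $\PP_J$ is the set of preconditions $p$ with $\dom p\subseteq J$ such that for all $i\in\dom p$ and all $\alpha\in c^p_i\cap\Reg$,
\begin{equation}\label{eq:req}
\text{there is }r\in\dom\Gamma_i(\alpha)\text{ with }p\leq r\text{ and }\Gamma_i(\alpha)(r)\neq x^p_i\rest\alpha.
\end{equation}
\item A \emph{guess} over a hereditary set $D$ is a function $\Gamma$ on $\Reg$ such that each $\Gamma(\alpha)$ maps a maximal antichain of $\PP_D$ into $\pre{<\kappa}{2}$.
\end{enumerate}
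We let $I$ be the collection of all indices and $\bS=\bS_\kappa=\PP_I$.
\end{definition}

If $|D|\leq\kappa$ then $|\PP_D|\leq\kappa$. So by induction every index belongs to $H_{\kappa^+}$, and $|I|=\kappa^+$. Since $D_i\cup\{i\}$ is hereditary, any $\kappa$ indices lie in a hereditary set of size $\kappa$. If a hereditary set is enumerated in order of nondecreasing rank, then all initial segments of the enumeration are hereditary. An index $i$ is \emph{trivial} if $D_i=\emptyset$ and each $\Gamma_i(\alpha)$ sends the empty condition to the empty sequence. There are $\kappa^+$ trivial indices, and~\eqref{eq:req} always holds for them.

Requirement~\eqref{eq:req} depends only on $p\rest(D_i\cup\{i\})$, and if it holds for $p$, $i$ and $\alpha$ then it continues to hold for every precondition below $p$. In particular, we may always extend a condition by adding new indices with stem $(\emptyset,\{0\})$. We may also put one successor ordinal on top of each $c^p_i$ and fill in $x^p_i$ arbitrarily.

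For an infinite cardinal $\mu<\kappa$, let $\PP^\mu_J$ be the set of conditions in $\PP_J$ all of whose stems have height greater than $\mu$.

\begin{lemma}\label{lem:basic}
Let $J\subseteq K$ be hereditary.
\begin{enumerate}[i)]
\item If $p\in\PP_K$ then $p\rest J\in\PP_J$. If moreover $q\in\PP_J$ and $q\leq p\rest J$, then $q\cup p\rest(K\setminus J)$ is a condition below $p$ and $q$. Hence $\PP_J$ is a complete suborder of $\PP_K$.
\item $\PP^\mu_J$ is dense in $\PP_J$. Every descending sequence in $\PP^\mu_J$ of length less than $\mu^+$ has a greatest lower bound in $\PP_J$. This bound is computed coordinatewise and belongs to $\PP^\mu_J$. Hence $\PP_J$ is almost $\kappa$-closed.
\item $\PP_J$ has the $\kappa^+$-chain condition.
\end{enumerate}
\end{lemma}

\begin{proof}
Part i) and the density in ii) follow from the remarks above. Given a descending sequence as in ii), take the union of the domains. At each index take the union of the $x$'s and the closure of the union of the $c$'s. If the closure adds a point $\delta$, then $\cof(\delta)\leq\mu<\delta$, so $\delta\notin\Reg$ and no new instance of~\eqref{eq:req} arises. The result is therefore a condition, and every lower bound of the sequence extends it.

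For iii), there are only $\kappa$ stems. By the $\Delta$-system lemma, among $\kappa^+$ conditions there are two which agree on their common domain. Their union is a condition.
\end{proof}

Thus $\bS$ adds no sequences of length ${<}\kappa$ and preserves all cofinalities. Every name for a subset of $\kappa$ is forced to be equal to a nice $\PP_J$-name for some hereditary $J$ of size at most $\kappa$. If $g\subseteq\bS$ is generic, put
\[
X_i=\bigcup\set{x^p_i}{p\in g,\ i\in\dom p},\qquad C_i=\bigcup\set{c^p_i}{p\in g,\ i\in\dom p}.
\]
By density, each $C_i$ is a club and the $X_i$ are pairwise distinct elements of $\pre{\kappa}{2}$.

\begin{proposition}\label{prop:nodiamond}
$\bS$ forces that $\diamondsuit_{\Reg}$ fails.
\end{proposition}

\begin{proof}
Let $\seq{\dot u_\alpha}{\alpha\in\Reg}$ be names with $\dot u_\alpha$ forced to be in $\pre{\alpha}{2}$. For each $\alpha$ choose a maximal antichain of conditions deciding $\dot u_\alpha$, and let $\Gamma(\alpha)$ map each of these conditions to the value it decides. By the chain condition, all these antichains lie in $\PP_D$ for a single hereditary $D$ of size at most $\kappa$. Then $i=(D,\Gamma,0)$ is an index. By~\eqref{eq:req}, it is forced that $X_i\rest\alpha\neq\dot u_\alpha$ for all $\alpha\in C_i\cap\Reg$.
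\end{proof}

An injection $e$ between sets of indices acts on preconditions by relabelling their domains, and hence it also acts on guesses. We denote these actions by $e$ as well.

\begin{definition}
An \emph{embedding} of a hereditary set $J$ is an injection $e\colon J\to I$ such that for all $i\in J$
\[
D_{e(i)}=e[D_i]\quad\text{and}\quad\Gamma_{e(i)}=e(\Gamma_i).
\]
An \emph{automorphism} is an embedding of $I$ onto $I$.
\end{definition}

If $e$ is an embedding of $J$, then $e[J]$ is hereditary, $e^{-1}$ is an embedding, and $e$ induces an isomorphism of $\PP_J$ onto $\PP_{e[J]}$. The union of an increasing chain of embeddings is an embedding.

\begin{lemma}\label{lem:symmetry}
Let $e$ be an embedding of a hereditary set $J$ with $|J|\leq\kappa$.
\begin{enumerate}[i)]
\item If $i\in I\setminus J$ and $D_i\subseteq J$, then there are $\kappa^+$ indices $k$ such that $e\cup\{(i,k)\}$ is an embedding.
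\item $e$ extends to an automorphism.
\end{enumerate}
Moreover, every statement with parameters from the ground model is decided by the weakest condition of $\bS$.
\end{lemma}

\begin{proof}
For i), note that $e(\Gamma_i)$ is a guess over $e[D_i]$. So we can take any $k=(e[D_i],e(\Gamma_i),\nu)$ outside $e[J]$. By iterating i), we can extend $e$ to any larger hereditary set of size $\kappa$, and the same holds for $e^{-1}$. Since $|I|=\kappa^+$, a back-and-forth construction of length $\kappa^+$ gives ii).

Finally, let $p,q\in\bS$. By i) there is an embedding of a hereditary set of size at most $\kappa$ containing $\dom p$ whose range misses $\dom q$. By ii) it extends to an automorphism $\pi$. The conditions $\pi(p)$ and $q$ have disjoint domains, so they are compatible. Thus $\bS$ is weakly homogeneous.
\end{proof}

\begin{lemma}\label{lem:absolute}
Let $Q$ be a transitive model of $\ZFC^-$ such that $\kappa\in Q$, $\pre{<\kappa}{Q}\subseteq Q$, and $Q$ satisfies that $\kappa$ has a power set. Then $I^Q=I\cap(H_{\kappa^+})^Q$, this set is hereditary, and $(\PP_J)^Q=\PP_J$ for every hereditary $J\subseteq I^Q$ with $J\in Q$.
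\end{lemma}

\begin{proof}
The model $Q$ includes $V_\kappa$, and it contains every precondition whose domain is a subset of $Q$. Requirement~\eqref{eq:req} is absolute, and so is being a maximal antichain of a given partial order. The lemma follows by induction on rank.
\end{proof}

\section{The singular ordinals}\label{sec:singular}

We now show that in the extension by $\bS$ the singular ordinals cannot detect whether a set of regular cardinals is stationary.

\begin{proposition}\label{prop:singular}
Let $g\subseteq\bS$ be generic over $V$, and suppose that $\kappa$ is Mahlo in $V[g]$. Then, in $V[g]$, the set $\NS_{\Reg}$ does not Borel reduce to $\NS_{\Sing}$.
\end{proposition}

\begin{proof}
Let $\Phi\colon\pre{\kappa}{2}\to\pre{\kappa}{2}$ be a Borel map in $V[g]$, and fix codes for the sets $\set{z}{\alpha\in\Phi(z)}$, for $\alpha<\kappa$. The sequence of these codes belongs to $V_0=V[g\cap\PP_J]$ for some hereditary $J$ of size at most $\kappa$. We use $\Phi$ also for the map given by these codes in any intermediate model.

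Fix a trivial index $i\notin J$, and consider the following three subsets of $\kappa$:
\[
Y_0=X_i,\qquad Y_1=\kappa\setminus X_i,\qquad Y_2=X_i\setminus(C_i\cap\Reg).
\]
Let $\mathbb{C}$ be Cohen forcing, that is, $\pre{<\kappa}{2}$ ordered by extension.

\begin{claim}\label{claim:quotient}
For each $\ell<3$, the set $Y_\ell$ is $\mathbb{C}$-generic over $V_0$, and $V[g]$ is a generic extension of $V_0[Y_\ell]$ by an almost $\kappa$-closed forcing.
\end{claim}

\begin{proof}[Proof of the Claim]
For a stem $(x,c)$ define $\tau_\ell(x,c)\in\pre{\max c}{2}$ as follows. Let $\tau_0(x,c)=x$, let $\tau_1(x,c)$ be $x$ with all bits flipped, and let $\tau_2(x,c)$ be $x$ with the bits at points of $c\cap\Reg$ set to $0$. Let $\bS'$ be the dense set of all $p\in\bS$ such that $i\in\dom p$ and the height of $p(i)$ is not in $\Reg$. Define
\[
\rho\colon\bS'\to\PP_J\times\mathbb{C},\qquad\rho(p)=(p\rest J,\tau_\ell(p(i))).
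\]
This map preserves the order and has dense range. Suppose that $(q,s)\leq\rho(p)$. Amalgamate $q$ with $p$ as in Lemma~\ref{lem:basic}\,i). Then put one successor ordinal, greater than the length of $s$, on top of $c^p_i$. No regular point of the new closed set lies at or above the old height. So we can choose the new bits of $x^p_i$ in such a way that the value of $\tau_\ell$ extends $s$. This gives $p'\leq p$ in $\bS'$ with $\rho(p')\leq(q,s)$. Thus $\rho$ is a projection.

The generic filter $h$ generated by $\rho[g\cap\bS']$ corresponds to the pair $(g\cap\PP_J,Y_\ell)$. So $Y_\ell$ is $\mathbb{C}$-generic over $V_0$, and $V[g]$ is an extension of $V[h]=V_0[Y_\ell]$ by the quotient $\rho^{-1}(h)$.

For an infinite cardinal $\mu<\kappa$, the set $\PP^\mu_I\cap\bS'$ is dense in $\bS'$. Hence $\PP^\mu_I\cap\rho^{-1}(h)$ is dense in the quotient. Take a descending sequence $\langle p_\xi\rangle$ in this set, of length less than $\mu^+$. The sequence belongs to $V$, so it has a greatest lower bound $\bar p\in\PP^\mu_I$. The height of $\bar p(i)$ is either one of the earlier heights or a singular ordinal, so $\bar p\in\bS'$. As $\bar p$ is computed coordinatewise, $\rho(\bar p)$ is the greatest lower bound of the conditions $\rho(p_\xi)$. These conditions have a lower bound in $h$, because $\PP_J\times\mathbb{C}$ is almost $\kappa$-closed. Hence $\rho(\bar p)\in h$, and $\bar p$ is a lower bound in the quotient.
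\end{proof}

In $V_0$, choose $s\in\mathbb{C}$ deciding whether $\Phi(\dot z)\cap\Sing$ is stationary, where $\dot z$ is the name for the Cohen generic. Let $Y'_\ell$ be the result of replacing an initial segment of $Y_\ell$ by $s$. Then $Y'_\ell$ is still $\mathbb{C}$-generic over $V_0$, and $V_0[Y'_\ell]=V_0[Y_\ell]$. By Claim~\ref{claim:quotient} and Lemma~\ref{lem:stationary}, the set $\Phi(Y'_\ell)\cap\Sing$ is stationary in this model if and only if it is stationary in $V[g]$. By the choice of $s$, the truth value in $V[g]$ of ``$\Phi(Y'_\ell)\in\NS_{\Sing}$'' is therefore the same for $\ell=0,1,2$.

On the other hand, $Y'_2\in\NS_{\Reg}$, as witnessed by a final segment of $C_i$. Since $\kappa$ is Mahlo in $V[g]$, at least one of $Y'_0$ and $Y'_1$ is not in $\NS_{\Reg}$. So $\Phi$ does not reduce $\NS_{\Reg}$ to $\NS_{\Sing}$.
\end{proof}

\section{Preserving the large cardinal}\label{sec:preservation}

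\emph{In this section we assume $\GCH$ and that $\kappa$ is weakly compact.} Let $\seq{\RR_\alpha}{\alpha\leq\kappa}$ be the Easton support iteration which forces at each Mahlo cardinal $\alpha<\kappa$ with $\bS_\alpha$, as defined in the extension by $\RR_\alpha$, and is trivial at all other stages. The usual analysis of such iterations~\cite[Section 7]{cum} gives the following.
\begin{enumerate}[(R1)]
\item If $\alpha\leq\kappa$ is Mahlo, then $\RR_\alpha\subseteq V_\alpha$ has the $\alpha$-chain condition, and it forces that $\alpha$ is inaccessible and $2^\alpha=\alpha^+$.
\item If $\alpha<\lambda\leq\kappa$ are consecutive Mahlo cardinals, then $\RR_{\alpha+1}$ forces that the rest of the iteration is almost $\lambda$-closed.
\end{enumerate}
For (R2), fix $\mu<\lambda$. The conditions whose coordinates are all forced to lie in the dense sets given by Lemma~\ref{lem:basic}\,ii) form a dense subset of the rest of the iteration. This subset is ${\leq}\mu$-closed, since all nontrivial stages lie above $\mu$.

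Let $G\subseteq\RR_\kappa$ be generic over $V$. From now on $I$, $\PP_J$ and $\bS=\bS_\kappa$ are computed in $V[G]$. Let $g\subseteq\bS$ be generic over $V[G]$, and put $W=V[G][g]$. The cardinal $\kappa$ is inaccessible in $W$.

The obstacle to lifting an embedding $j$ is that the value of $j(\Gamma_i)$ at $\kappa$ might be $X_i$. We avoid this by replacing each index with one of its copies.

\begin{proposition}\label{prop:lift}
Let $\theta$ be suitable in $V$, and let $\dot A\in V[G]$ be an $\bS$-name for a subset of $\kappa$. There is an automorphism $\pi\in V[G]$ such that the value of $\dot A$ under the generic filter $\pi^{-1}[g]$ is $\theta$-unfolded in $W$.
\end{proposition}

\begin{proof}
We may assume that $\dot A$ is a nice $\PP_J$-name, with $J$ hereditary and $|J|\leq\kappa$. Enumerate $J$ without repetitions as $\seq{i_\xi}{\xi<\eta}$, in such a way that each $J_\xi=\set{i_\zeta}{\zeta<\xi}$ is hereditary. The enumeration and $\dot A$ are coded by a single subset of $\kappa$ in $V[G]$, which has an $\RR_\kappa$-name $\dot y\subseteq V_\kappa$.

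In $V$, take a large regular $\chi$ and an elementary submodel of $H_\chi$ of size $\kappa$ which includes $V_\kappa$, contains $\kappa$, $\RR_\kappa$ and $\dot y$, and is closed under sequences of length ${<}\kappa$. Let $M$ be its transitive collapse, and let $j\colon M\to N$ be given by Lemma~\ref{lem:embedding}. Every subset of $V_\kappa$ in $M$ belongs to $N$. So $J$, its enumeration and $\dot A$ belong to $(H_{\kappa^+})^{M[G]}$, which is included in $(H_{\kappa^+})^{N[G]}$.

By (R1), $M[G]$ and $N[G]$ are closed under sequences of length ${<}\kappa$ in $V[G]$. The forcing $\bS$ adds no such sequences. By choosing names, it follows that every generic extension of $M[G]$ or $N[G]$ which is formed inside $W$ is closed under sequences of length ${<}\kappa$ in $W$.

\begin{claim}\label{claim:generic}
Let $N'$ be a generic extension of $N[G]$ formed inside $W$. Let $\TT\in N'$ be a forcing which has a dense ${\leq}\theta$-closed subset in $N'$. Then every $t\in\TT$ belongs to a filter in $W$ which is generic over $N'$.
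\end{claim}

\begin{proof}[Proof of the Claim]
View $N'$ as a generic extension of $N$. For each $\xi<\kappa$, the dense open subsets of $\TT$ which have a name in $N_\xi$ form a family of size at most $\theta$ in $N'$. So their intersection is dense. Meet these $\kappa$ intersections in turn by a descending sequence below $t$ inside the given dense subset. At limit stages the sequence constructed so far belongs to $N'$, and therefore has a lower bound.
\end{proof}

Put $I'=I^{N[G]}$. By Lemma~\ref{lem:absolute}, the forcing $\bS_\kappa$ of $N[G]$ is the complete suborder $\PP_{I'}$ of $\bS$. Hence $g'=g\cap\PP_{I'}$ is generic over $N[G]$. Since $\kappa$ is Mahlo in $N$, the iteration $j(\RR_\kappa)$ factors as $\RR_\kappa$, followed by $\PP_{I'}$, followed by a tail. By (R2), in $N[G][g']$ the tail is almost $\lambda$-closed, where $\lambda$ is the least Mahlo cardinal of $N$ above $\kappa$. By Lemma~\ref{lem:embedding}\,iii) we have $\lambda>\theta$. So Claim~\ref{claim:generic} provides a generic filter $H\in W$ for the tail, and $j$ lifts to
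\[
j\colon M[G]\to N^*=N[G][g'][H].
\]

If $Z\in(H_{\kappa^+})^{M[G]}$ is nonempty, then $j\rest Z\in N^*$. Indeed, a surjection $b\colon\kappa\to Z$ in $M[G]$ also belongs to $N[G]$, and $j(b(\alpha))=j(b)(\alpha)$. In particular the sequences $\seq{j(i_\xi)}{\xi<\eta}$ and $\seq{j(J_\xi)}{\xi\leq\eta}$ belong to $N^*$. Below, $\PP_{j(J_\xi)}$ is the forcing of Definition~\ref{def:forcing} as computed in $N^*$ for the cardinal $j(\kappa)$. By Lemma~\ref{lem:absolute} and elementarity it is $j(\PP_{J_\xi})$.

Let $\E\in N[G]$ be the set of all embeddings $e\colon J_\xi\to I'$, for $\xi\leq\eta$, which belong to $N[G]$. For such an $e$, the filter
\[
g_e=\set{p\in\PP_{J_\xi}}{e(p)\in g}
\]
is generic over $V[G]$. Say that $m$ is a \emph{master condition} for $e$ if $m\in\PP^\kappa_{j(J_\xi)}$ and, for each $i\in J_\xi$, the stem $m(j(i))$ is defined and extends $(X_{e(i)},C_{e(i)}\cup\{\kappa\})$. For $p\in\PP_J$, the condition $j(p)$ has domain $j[\dom p]$, and $j(p)(j(i))=p(i)$. Hence a master condition for $e$ lies below $j(p)$ for all $p\in g_e$.

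\begin{claim}\label{claim:master}
Some $e\in\E$ with domain $J$ has a master condition.
\end{claim}

\begin{proof}[Proof of the Claim]
Work in $N^*$, and fix a well-order of $\PP_{j(J)}$ with which to make all choices. By recursion on $\xi\leq\eta$ we declare certain $e\in\E$ with domain $J_\xi$ to be \emph{live}, and we assign to each live $e$ a master condition $m_e$. If $e$ is live and $\zeta<\xi$, then $e\rest J_\zeta$ will be live and $m_e\leq m_{e\rest J_\zeta}$.

The empty embedding is live, with the empty condition. If $\xi$ is a limit ordinal, then $e$ is live when all $e\rest J_\zeta$ with $\zeta<\xi$ are live. In that case let $m_e$ be the greatest lower bound of the conditions $m_{e\rest J_\zeta}$. It exists by Lemma~\ref{lem:basic}\,ii) applied in $N^*$ with $\mu=\kappa$, since $|\xi|\leq\kappa$ there. It is a master condition for $e$.

For the successor step, let $e$ be live with domain $J_\xi$, where $\xi<\eta$. Write $i=i_\xi$ and $\Gamma=\Gamma_i$. The cardinal $\kappa$ is regular in $N^*$, so $j(\Gamma)(\kappa)$ is a function on a maximal antichain of $\PP_{j(D_i)}$. This antichain remains maximal in $\PP_{j(J_\xi)}$. Choose $m'_e\leq m_e$ in $\PP^\kappa_{j(J_\xi)}$ below some element $r_e$ of the antichain, and put
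\[
u_e=j(\Gamma)(\kappa)(r_e).
\]
Note that $m'_e$ and $u_e$ depend only on $e$, and not on how $e$ is going to be extended. An extension $e^+=e\cup\{(i,k)\}$ in $\E$ is declared live if $X_k\neq u_e$. In that case let $m_{e^+}$ be $m'_e$ together with the stem
\[
\bigl(X_k{}^\smallfrown\langle0\rangle,\ C_k\cup\{\kappa,\kappa+1\}\bigr)
\]
at the index $j(i)$. This index does not belong to $j(J_\xi)$, so it is not in $\dom m'_e$.

To see that $m_{e^+}$ is a condition we only have to check~\eqref{eq:req} at $j(i)$. For $\alpha=\kappa$ it is witnessed by $r_e$. Now let $\alpha\in C_k$ be regular. Apply~\eqref{eq:req} to a condition in $g$ which puts $\alpha$ into $C_k$. Since $\Gamma_k=e(\Gamma)$, we get $r\in\dom\Gamma(\alpha)$ such that $e(r)\in g$ and $\Gamma(\alpha)(r)\neq X_k\rest\alpha$. Then $r\in g_e$, so $m_e\leq j(r)$. Moreover $j(\Gamma)(\alpha)(j(r))=\Gamma(\alpha)(r)$. Hence $j(r)$ is a witness. Thus $m_{e^+}$ is a master condition for $e^+$, and the recursion is complete.

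It remains to find a live embedding with domain $J$. It has to be constructed in $N[G]$, whereas being live is defined in $N^*$. The $X_k$ are pairwise distinct. So for each live $e$ with domain $J_\xi$, $\xi<\eta$, there is at most one $k\in I'$ with $X_k=u_e$. Let $\beta(e)$ be this index if it exists, and let $\beta(e)=\emptyset$ for all other $e\in\E$. This defines a function
\[
\beta\colon\E\to I'\cup\{\emptyset\}
\]
in $N^*$. In $N[G]$ we have $|\E|\leq2^\kappa<\lambda$. As the tail is almost $\lambda$-closed, $\beta\in N[G][g']$. By the $\kappa^+$-chain condition of $\PP_{I'}$ in $N[G]$, there is a function $B\in N[G]$ on $\E$ such that $\beta(e)\in B(e)$ and $N[G]\models|B(e)|\leq\kappa$ for all $e\in\E$.

Now work in $N[G]$. Using Lemma~\ref{lem:symmetry}\,i), construct by recursion an embedding $e\colon J\to I'$ such that
\[
e(i_\xi)\notin B(e\rest J_\xi)\qquad\text{for all }\xi<\eta.
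\]
Then $e(i_\xi)\neq\beta(e\rest J_\xi)$ for all $\xi<\eta$. By induction on $\xi\leq\eta$, every $e\rest J_\xi$ is live. In particular $e$ is live.
\end{proof}

Fix $e$ and a master condition $m$ as in Claim~\ref{claim:master}. The forcing $\PP_{j(J)}$ is almost $j(\kappa)$-closed in $N^*$, and $\theta<j(\kappa)$. By Claim~\ref{claim:generic} there is a filter $h\in W$ on $\PP_{j(J)}$ which is generic over $N^*$ and contains $m$. Then $j[g_e]\subseteq h$, so in $W$ the embedding lifts to
\[
j\colon M[G][g_e]\to N^*[h].
\]
Its domain is a $\kappa$-model of $W$ which contains the value $A$ of $\dot A$ under $g_e$.

We check that $V_\theta^W\subseteq N^*$. If $\theta=\kappa$, this follows from closure under sequences of length ${<}\kappa$. Otherwise $V_\theta\subseteq N$ gives $I'=I$ and $g'=g$. Moreover $\theta$ is a limit of fixed points of $\beth$ above the rank of $\RR_\kappa*\dot\bS$, so every element of $V_\theta^W$ has a name in $V_\theta$. Hence $V_\theta^W\subseteq N[G][g]$. In both cases $A$ is $\theta$-unfolded in $W$.

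Finally, use Lemma~\ref{lem:symmetry}\,ii) in $V[G]$ to extend $e$ to an automorphism $\pi$. Then $\pi^{-1}[g]\cap\PP_J=g_e$, so $A$ is the value of $\dot A$ under $\pi^{-1}[g]$.
\end{proof}

\begin{theorem}\label{thm:preserve}
The cardinal $\kappa$ is weakly compact in $W$. If in $V$ it is strongly unfoldable and there is no inaccessible cardinal above it, then it is strongly unfoldable in $W$.
\end{theorem}

\begin{proof}
Let $\theta$ be suitable in $V$, and suppose that some subset of $\kappa$ is not $\theta$-unfolded in $W$. By the last part of Lemma~\ref{lem:symmetry}, the weakest condition of $\bS$ forces that there is such a set. By the maximality principle, there is a name $\dot A\in V[G]$ which is forced by the weakest condition to be one. Take $\pi$ as in Proposition~\ref{prop:lift}. The filter $\pi^{-1}[g]$ is generic over $V[G]$ and generates $W$, but the value it gives to $\dot A$ is $\theta$-unfolded in $W$. This is a contradiction.

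Taking $\theta=\kappa$ gives the first assertion. Under the hypotheses of the second there are arbitrarily large suitable $\theta$, and a $\theta$-unfolded set is $\theta'$-unfolded whenever $\kappa\leq\theta'\leq\theta$.
\end{proof}

\section{The main result: $\subseteq^{\NS}$ need not be complete}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W=V[G][g]$ be the extension of Section~\ref{sec:preservation}. The assertions about large cardinals are Theorem~\ref{thm:preserve}. In particular $\kappa$ is Mahlo in $W$. By (R1), the results of Sections~\ref{sec:forcing} and~\ref{sec:singular} apply with $V[G]$ as the ground model.

Work in $W$. Let $A=\NS_{\Reg}$, and consider the analytic partial order $R_A$ of Definition~\ref{def:RA}. Suppose that $R_A\leq_B{\leq^{\NS}}$. Apply Proposition~\ref{prop:dichotomy} with $S=\Reg$. Then either $\diamondsuit_{\Reg}$ holds, or $\NS_{\Reg}$ Borel reduces to $\NS_{\kappa\setminus\Reg}=\NS_{\Sing}$. The first alternative contradicts Proposition~\ref{prop:nodiamond}, and the second contradicts Proposition~\ref{prop:singular}. Hence $R_A\not\leq_B{\leq^{\NS}}$.

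For every $S\subseteq\kappa$, setting all values outside $S$ to $0$ is a continuous reduction of $\leq^S$, and so of $\subseteq^S$, to $\leq^{\NS}$. Therefore none of these quasi-orders is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A weakly compact cardinal remains weakly compact in $L$, where $\GCH$ holds. By~\cite{hkm}, in $L$ the quasi-order $\subseteq^{\NS}$ is complete at every regular uncountable cardinal. By Theorem~\ref{thm:main}, it is incomplete at a weakly compact cardinal in a generic extension of $L$.
\end{proof}

\begin{remark}
The extra hypothesis in the second part of Theorem~\ref{thm:main} does not affect consistency strength. If $\kappa$ is strongly unfoldable, pass to $L$ and cut the universe at the least inaccessible cardinal above $\kappa$, if there is one. Thus the incompleteness of $\leq^{\NS}$ at a strongly unfoldable cardinal is equiconsistent with the existence of such a cardinal.
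\end{remark}

\begin{remark}
In $W$, the quasi-order $\leq^{\NS}$ is incomplete, while by Remark~\ref{rem:complete} the equivalence relation it induces is complete. The difference comes from the fact that each coordinate of $\leq^{\NS}$ is linearly ordered, which is the only property of the values used in Lemma~\ref{lem:guess}.
\end{remark}

\section{Open problems}\label{sec:questions}

Our forcing destroys diamond only on the regular cardinals. By Theorem~\ref{thm:diamond}, the problem of diamond at weakly compact cardinals can be stated as a question about one pair of quasi-orders.

\begin{question}
If $\kappa$ is weakly compact, must $\subseteq^*$ reduce to $\subseteq^{\NS}$?
\end{question}

The partial order used in Theorem~\ref{thm:main} is analytic, and the argument of Section~\ref{sec:singular} depends on its not being Borel.

\begin{question}
Is it consistent that $\kappa$ is weakly compact and some Borel quasi-order is not Borel reducible to $\leq^{\NS}$?
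\end{question}

Lemma~\ref{lem:guess} needs comparabilities between inequivalent elements, so it gives no information about reductions of equivalence relations.

\begin{question}
In the model $W$, is equality modulo the nonstationary ideal on $\pre{\kappa}{2}$ a complete analytic equivalence relation?
\end{question}

\end{document}
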